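\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\bo}{\mathfrak b}
\newcommand{\U}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\bs}{\mathbf s}
\newcommand{\bT}{\mathbf T}
\newcommand{\bv}{\mathbf v}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
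\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[PBW-graded local Weyl modules in type $C$]{Bases and relations for PBW-graded local Weyl modules in type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every local Weyl module of $\mathfrak{sp}_{2r}[t]$ we construct a monomial basis that is compatible with the PBW filtration, remains a basis when the factors are reordered, and is a basis over the integers. We also find defining relations for the associated graded module. This gives a fermionic formula for the PBW-graded character, and the Cherednik--Orr identity for local Weyl modules of type $C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and $\lambda$ a dominant integral weight. The local Weyl module $W(\lambda)$ is the largest finite-dimensional graded highest weight module of highest weight $\lambda$ for the current algebra $\g[t]$. Its piece of grade zero is the irreducible $\g$--module $V(\lambda)$. Monomial bases of $W(\lambda)$ were found by Chari and Pressley \cite{CP} for $\mathfrak{sl}_2$, by Chari and Loktev \cite{CL} in type $A$, and by Ravinder \cite{R} in type $C$. They are indexed by partition overlaid patterns \cite{RRV,R}.

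Besides its grading, $W(\lambda)$ has the PBW filtration, which counts the root vectors needed to reach a vector from the generator $w_\lambda$. The bases above are not compatible with it, and they depend on the order of the factors. For example, for the five-dimensional module of $\mathfrak{sp}_4$ the basis of \cite{R} contains $f_{\varepsilon_1-\varepsilon_2}f_{2\varepsilon_2}w_\lambda$. This vector is a multiple of $f_{\varepsilon_1+\varepsilon_2}w_\lambda$, and it becomes zero if the two factors are exchanged.

For $V(\lambda)$ in types $A$ and $C$, Feigin, Fourier and Littelmann found compatible bases, defining relations for the associated graded module, and integral forms \cite{FFL1,FFL2,FFL3}. For current algebras the problem is motivated by a conjecture of Cherednik and Orr \cite[Conjecture~2.7]{CO}, which relates the PBW filtration to nonsymmetric Macdonald polynomials at $t=\infty$. Feigin and Makedonskyi \cite[\S1.1]{FM1} asked for the PBW-graded character and for a compatible basis. They gave such bases in type $A_n$ for the weights $m\varpi_k$ and $m\varpi_1+m'\varpi_n$. In \cite{FM2} they proved the Cherednik--Orr identity for $W(m\varpi)$ with $\varpi$ cominuscule, which in type $C_r$ means $\varpi=\varpi_r$. Related work \cite{FMP,FM3,M} constructs bases of the duals of global Weyl modules.

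We solve the problem in type $C$ for all $\lambda$. We attach a monomial to each \emph{race}, a process in which one runner for each fundamental summand of $\lambda$ jumps along a line. Each jump contributes a root vector, and its power of $t$ is the number of runners passed. Theorem~\ref{main} says that these monomials, with their factors in any order, give a basis of $W(\lambda)$ compatible with the PBW filtration, and that with divided powers they give a basis over $\Z$. The theorem also gives defining relations for the associated graded module. In grade zero we recover the basis of \cite{FFL2}.

As applications we obtain a fermionic formula for the PBW-graded character (Corollary~\ref{fermionic}) and the Cherednik--Orr identity in type $C$, in the form for Weyl modules considered in \cite{FM2} (Corollary~\ref{CO}). A subset of the basis solves the basis problem in type $A$ (\S\ref{sub}).

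The proof does not assume that $\dim W(\lambda)$ is known. For the upper bound, we show that the leading terms of the relations say that certain monic polynomials divide others, and we analyse these conditions with factorial Schur polynomials. For the lower bound we use a tensor product of evaluation modules, as in \cite{CL,CP,FL}. Several other ideas are borrowed. Degree functions that select the monomials of \cite{FFL1} appear in \cite{FFR}, and toric degenerations are applied to Weyl modules in \cite{M}. In \cite{BRV} the powers of $t$ in the Chari--Loktev basis are read off from inversions. The induction in Lemma~\ref{interp} is modelled on \cite{CM}.

One would like the same results for all classical types. We have not obtained them: our analysis of the relations does not extend to the orthogonal algebras.

\section{Notation and Preliminaries}

We write $\N$ for the non-negative integers, $[N]=\{1,\dots,N\}$, and $x^{(n)}=x^n/n!$. The symbols $[n]_q$, $[n]_q!$ and $\qbin{n}{\ell}$ denote the usual $q$--analogues.

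\subsection{}
Put $\bar i=2r+1-i$. Let $V$ have basis $v_1,\dots,v_{2r}$ and the symplectic form with $\langle v_{\bar i},v_i\rangle=1$ for $i\le r$ and $\langle v_i,v_j\rangle=0$ for $j\ne\bar i$. Identify $\g=\mathfrak{sp}(V)$ with $S^2V$ by letting $uu'$ act as $x\mapsto\langle u,x\rangle u'+\langle u',x\rangle u$. Let $\g=\n^-\oplus\h\oplus\n^+$ be the decomposition into strictly lower triangular, diagonal and strictly upper triangular matrices, and let $\bo=\h\oplus\n^+$.

With $\varepsilon_{\bar j}=-\varepsilon_j$, we write $(i,j)$ for the root $\varepsilon_i-\varepsilon_j$. The positive roots and the root vectors in $\n^-$ are
\begin{gather*}
R^+=\{(i,j):1\le i<j\le\bar i\},\\
f_{ij}=v_{\bar i}v_j=E_{j,i}\pm E_{\bar i,\bar j}\quad(j<\bar i),\qquad f_{i\bar i}=\tfrac12v_{\bar i}^2=E_{\bar i,i}.
\end{gather*}
Complete each $f_\alpha$ to an $\mathfrak{sl}_2$--triple $e_\alpha,h_\alpha,f_\alpha$ with $h_\alpha\in\h$.

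Fix a dominant weight $\lambda=\sum_{k=1}^r m_k\varpi_k$, where $\varpi_k=\varepsilon_1+\dots+\varepsilon_k$. Put $m_k=0$ for $k>r$, and
\[
m=\sum_k m_k,\qquad m_{i,j}=\sum_{i\le k<j}m_k,\qquad R^\circ=\{(i,j)\in R^+: j\le r\text{ or }j=\bar i\}.
\]
For $\alpha=(i,j)\in R^\circ$ we have $\lambda(h_\alpha)=m_{i,j}$.

\subsection{}
The local Weyl module $W(\lambda)$ is the $\g[t]$--module generated by $w_\lambda$ with the relations
\[
\n^+[t]\,w_\lambda=0,\qquad (h\otimes t^c)\,w_\lambda=\delta_{c,0}\lambda(h)\,w_\lambda\quad(h\in\h),\qquad f_\alpha^{\lambda(h_\alpha)+1}w_\lambda=0\quad(\alpha\in R^+).
\]
It is graded by the degree in $t$. Let $F_sW(\lambda)$ be the span of the vectors $x_1\cdots x_lw_\lambda$ with $l\le s$ and $x_i\in\n^-[t]$. The associated graded space $\gr W(\lambda)$ is a cyclic module over $S=S(\n^-[t])$. We denote its character by $\ch_{q,p}W(\lambda)$, where $q$ records the grade and $p$ the PBW degree $s$.

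The identification $\n^-[t]=\g[t]/\bo[t]$ makes $\bo[t]$ act on $S$ by derivations. Since $\bo[t]w_\lambda\subset\C w_\lambda$, this action preserves the annihilator of $w_\lambda\in\gr W(\lambda)$.

For $\ell\ge1$ and $d\ge0$, let $f_\alpha(\ell,d)$ be the sum of all products $\prod_{c\ge0}(f_\alpha\otimes t^c)^{(n_c)}$ with $\sum n_c=\ell$ and $\sum cn_c=d$. Let $\mathfrak a_\alpha$ be the Lie algebra spanned by $f_\alpha\otimes t^c$, $h_\alpha\otimes t^{c+1}$ and $e_\alpha\otimes t^{c+1}$ for $c\ge0$. Garland's identity (\cite{G}, see also \cite[\S2]{CV}) states that
\begin{equation}\label{garland}
(e_\alpha\otimes t)^{(d)}(f_\alpha\otimes1)^{(\ell+d)}\equiv(-1)^df_\alpha(\ell,d)
\end{equation}
modulo the left ideal of $\U(\mathfrak a_\alpha)$ generated by the $h_\alpha\otimes t^{c+1}$ and $e_\alpha\otimes t^{c+1}$.

Let $J(\lambda)$ be the smallest $\bo[t]$--stable ideal of $S$ containing the elements
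\begin{equation}\label{relations}
f_\alpha(\ell,d),\qquad \alpha\in R^\circ,\quad \ell+d>\lambda(h_\alpha).
\end{equation}
By \eqref{garland} there is a surjection $S/J(\lambda)\to\gr W(\lambda)$. We give $1\in S/J(\lambda)$ the weight $\lambda$.

\subsection{}\label{sym}
Let $\Lambda_\ell$ be the ring of symmetric polynomials in $Y=(y_1,\dots,y_\ell)$. Its complete symmetric polynomials and power sums are denoted $\mathsf h_d$ and $\mathsf p_c$.

A set $T=\{\tau_1<\dots<\tau_\ell\}$ of positive integers corresponds to the partition with parts $\tau_b-b$. Let $\|T\|$ be the size of this partition and $\mathsf m_T\in\Lambda_\ell$ its monomial symmetric polynomial. Write $T\le T'$ if $\tau_b\le\tau'_b$ for all $b$. Let $\preceq$ be the total order that compares first $\|T\|$, and then the partitions lexicographically, starting from the largest part. It refines both $\le$ and the dominance order.

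Given a sequence $\zeta_1,\zeta_2,\dots$, the factorial Schur polynomial (see \cite{MS}) is
\[
\sigma_T(Y)=\det\big[(y_a-\zeta_1)\cdots(y_a-\zeta_{\tau_b-1})\big]_{a,b}\Big/\prod_{a<b}(y_b-y_a).
\]
It is homogeneous of degree $\|T\|$ in $Y$ and $\zeta$ together, and its part of top degree in $Y$ is a Schur polynomial. Hence
\begin{equation}\label{tri}
\sigma_T\in\mathsf m_T+\sum_{T'\prec T}\Z[\zeta]\,\mathsf m_{T'}.
\end{equation}
Suppose that $\zeta_1,\dots,\zeta_N$ are distinct elements of a domain. For an $\ell$--element subset $T'\subset[N]$ put $\zeta_{T'}=(\zeta_a)_{a\in T'}$. Then
\begin{equation}\label{vanish}
\sigma_T(\zeta_{T'})=0\ \text{ unless }T\le T',\qquad\text{and}\qquad \sigma_{T'}(\zeta_{T'})\ne0.
\end{equation}
Indeed, if $\tau'_c<\tau_c$ then all entries with $a\le c\le b$ vanish, and if $T=T'$ the matrix is triangular with non-zero diagonal.

For a monic polynomial $Q$, imposing the relation $Q\mid P$ means setting to zero the coefficients of the remainder of $P$ modulo $Q$. Let $D$ be a commutative $\C$--algebra, let $P\in D[u]$ be monic of degree $N$, and let $Q=\prod_a(u-y_a)$. Put
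\[
B_\ell(P)=(D\otimes\Lambda_\ell)/(Q\mid P).
\]
This ring is zero if $\ell>N$. Otherwise it is a base change of the $\Lambda_N$--algebra $\Lambda_\ell\otimes\Lambda_{N-\ell}$. So it is free over $D$, with basis the Schur polynomials attached to the $\ell$--element subsets of $[N]$. In the graded case its graded rank is $\qbin{N}{\ell}$.

\section{The main result}

\subsection{}
We first define the objects that index the basis.

\subsubsection{Races}
Write $\lambda=\varpi_{k_1}+\dots+\varpi_{k_m}$ with $k_1\ge\dots\ge k_m$. There are $m$ \emph{runners}. At each moment every runner has a position in $[2r]$, and the runners stand in a queue whose positions weakly decrease from front to back. At the start, runner $a$ has position $k_a$, and the queue from front to back is $1,2,\dots,m$.

A \emph{race} has one step for each $(i,j)\in R^+$. The steps are taken in order of decreasing $i$, and for fixed $i$ in order of decreasing $j$. Step $(i,j)$ is as follows.
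\begin{itemize}
\item The runners with positions in $\{i,\dots,j-1\}$ are \emph{eligible}. They form a segment of the queue. Number them $1,\dots,N$ from the front.
\item Choose any subset $T_{ij}=\{\tau_1<\dots<\tau_\ell\}$ of $[N]$. The runners with these numbers jump to position $j$ and move to the front of the segment, keeping their relative order.
\end{itemize}
The $b$th jumping runner passes exactly $\tau_b-b$ others. We identify a race $\pi$ with the sequence $(T_\alpha)_{\alpha\in R^+}$, and write $\cR(\lambda)$ for the set of races.

\subsubsection{Nests}
A \emph{nest of type $k$} is a subset $\{(i_1,j_1),\dots,(i_s,j_s)\}$ of $R^+$, possibly empty, with
\[
i_s<\dots<i_1\le k<j_1<\dots<j_s.
\]
Let $\cN_k$ be the set of such nests. The steps at which runner $a$ jumps form a nest $A_a(\pi)$ of type $k_a$, and every nest is possible whatever the other runners do. Thus $\cR(\lambda)$ is in bijection with $\prod_a\cN_{k_a}$.

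\subsubsection{Monomials}
The \emph{content} of $\pi$ is $\bs(\pi)=(|T_\alpha|)_\alpha\in\N^{R^+}$. Put
\[
|\pi|=\sum_\alpha|T_\alpha|,\qquad d(\pi)=\sum_\alpha\|T_\alpha\|,\qquad \wt\pi=\lambda-\sum_\alpha|T_\alpha|\,\alpha.
\]
So $|\pi|$ counts jumps and $d(\pi)$ counts passes. Let $n_{\alpha,c}$ be the number of runners that jump at step $\alpha$ and pass exactly $c$ others. Define
\begin{equation}\label{monomial}
b_\pi=\prod_{\alpha\in R^+}\prod_{c\ge0}(f_\alpha\otimes t^c)^{(n_{\alpha,c})}\in\U(\n^-[t]).
\end{equation}
The $|\pi|$ root vectors in this product may be put in any order, chosen separately for each $\pi$.

\begin{example}
For $r=1$ a race is a subset of $[m]$, and we get the monomials of \cite{CP}. For $r=2$ and $\lambda=\varpi_1+\varpi_2$, the steps are $(2,3),(1,4),(1,3),(1,2)$, and there are $5\cdot4$ races. Sixteen have no passes. The other four give
\[
f_{13}\otimes t,\qquad f_{14}\otimes t,\qquad f_{23}\,(f_{14}\otimes t),\qquad f_{13}\,(f_{14}\otimes t).
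\]
They account for the copy of $V(\varpi_1)$ in grade one.
\end{example}

\subsection{}
Let $\U_\Z$ be the subring of $\U(\n^-[t])$ generated by all $(f_\alpha\otimes t^c)^{(n)}$.

\begin{theorem}\label{main}
Let $\lambda$ be a dominant integral weight of $\mathfrak{sp}_{2r}$.
\begin{enumerate}
\item For any ordering of the factors and every $s\ge0$, the vectors $b_\pi w_\lambda$ with $\pi\in\cR(\lambda)$ and $|\pi|\le s$ form a basis of $F_sW(\lambda)$. In particular, the vectors $b_\pi w_\lambda$, $\pi\in\cR(\lambda)$, form a basis of $W(\lambda)$.
\item The surjection $S/J(\lambda)\to\gr W(\lambda)$ is an isomorphism.
\item If each $b_\pi$ is the product of the divided powers in \eqref{monomial}, taken in any order, then the vectors $b_\pi w_\lambda$ form a $\Z$--basis of $\U_\Z w_\lambda$.
\end{enumerate}
\end{theorem}

The proof is in \S\ref{proof}. We first give two applications.

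\subsubsection{}
Let $\cN$ be the disjoint union of the $\cN_k$. For $A\in\cN_k$ put $\wt A=\varpi_k-\sum_{\alpha\in A}\alpha$. Given $A,A'\in\cN$, let two runners follow these nests, and record the difference of their positions at the start and after each step. Let $\kappa(A,A')$ be the number of sign changes in this sequence, ignoring zeros.

\begin{corollary}\label{fermionic}
We have
\begin{align*}
\ch_{q,p}W(\lambda)&=\sum_{\pi\in\cR(\lambda)}q^{d(\pi)}p^{|\pi|}e^{\wt\pi}\\
&=\sum_{(n_A)}q^{\sum_{\{A,A'\}}\kappa(A,A')n_An_{A'}}\prod_{k=1}^r[m_k]_q!\,\prod_{A\in\cN}\frac{\big(p^{|A|}e^{\wt A}\big)^{n_A}}{[n_A]_q!}.
\end{align*}
The last sum is over all $(n_A)\in\N^{\cN}$ with $\sum_{A\in\cN_k}n_A=m_k$ for each $k$, and $\{A,A'\}$ runs over unordered pairs. In particular, $\ch_{1,p}W(\lambda)=\prod_k\big(\ch_{1,p}W(\varpi_k)\big)^{m_k}$.
\end{corollary}

\begin{proof}
The first equality is Theorem~\ref{main}(1). Consider runners $a<b$. Their order in the queue is given by the most recent non-zero difference of their positions, and $a$ is ahead if there has been none. So the number of passes between them is $\kappa(A_a,A_b)$, plus one if $k_a=k_b$ and the sequence of positions of $b$ is lexicographically larger than that of $a$. These extra terms count the inversions of a word in the ordered alphabet $\cN_k$. Summing over the words with given multiplicities $n_A$ gives the $q$--multinomial coefficients.
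\end{proof}

\subsubsection{}
Let $E_{-\lambda}(q,t)$ be the nonsymmetric Macdonald polynomial attached to $\g$ as in \cite{FM2}, so that $E_{-\lambda}(q,0)$ is the graded character of $W(\lambda)$. Let $W'(\lambda)$ be the module over $\n^+\oplus t\g[t]$ generated by a vector $w'$ of weight $\lambda$ with the relations
\[
\n^+[t]\,w'=0,\qquad t\h[t]\,w'=0,\qquad (f_\alpha\otimes t)^{\lambda(h_\alpha)+1}w'=0\quad(\alpha\in R^+).
\]
By \cite[Theorem~A]{FM2}, $\dim W'(\lambda)=\dim W(\lambda)$, and the graded character of $W'(\lambda)$ is $w_0E_{-\lambda}(q^{-1},\infty)$. Here $w_0=-1$ is the longest element of the Weyl group.

\begin{corollary}\label{CO}
We have
\[
E_{-\lambda}(q^{-1},\infty)=w_0\ch_{q,q}W(\lambda)=\sum_{\pi\in\cR(\lambda)}q^{d(\pi)+|\pi|}e^{-\wt\pi}.
\]
Replacing each $f_\alpha\otimes t^c$ by $f_\alpha\otimes t^{c+1}$ in the $b_\pi$ gives a monomial basis of $W'(\lambda)$.
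\end{corollary}

\begin{proof}
The PBW-graded module $\gr W'(\lambda)$ is cyclic over $S(t\n^-[t])$, and the annihilator of $w'$ is $\bo[t]$--stable. Multiplication by $t$ is an isomorphism of $\bo[t]$--modules from $(\g/\bo)[t]$ to $t(\g/\bo)[t]$. Use it to identify $S$ with $S(t\n^-[t])$.

Apply to \eqref{garland} the homomorphism $\mathfrak a_\alpha\to\n^+\oplus t\g[t]$ that multiplies the currents of $f_\alpha,h_\alpha,e_\alpha$ by $t,1,t^{-1}$ respectively. It follows that the elements \eqref{relations} annihilate $w'$. Thus $\gr W'(\lambda)$ is a quotient of $S/J(\lambda)\cong\gr W(\lambda)$, and the dimensions agree. The resulting isomorphism sends grade $d$ and PBW degree $s$ to grade $d+s$.
\end{proof}

\subsection{}
Theorem~\ref{main} follows from two propositions. The first is an upper bound.

\begin{proposition}\label{upper}
The character of $S/J(\lambda)$ is at most $\sum_{\pi\in\cR(\lambda)}q^{d(\pi)}p^{|\pi|}e^{\wt\pi}$, coefficient by coefficient.
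\end{proposition}

Let $\cO=\C[z_1,\dots,z_m]$, graded by degree, and let $\cO_+=(z_1,\dots,z_m)$. Put
\[
M=\cO\otimes\bigotimes_{a=1}^m{\textstyle\bigwedge^{k_a}}V,\qquad \bv=1\otimes\bigotimes_{a=1}^m(v_1\wedge\dots\wedge v_{k_a}).
\]
Let $x\otimes t^c$ act on $M$ as $\sum_az_a^cx_a$, where $x_a$ is the action of $x$ on the $a$th exterior power. For $A=\{(i_b,j_b)\}_b\in\cN_k$, let $v_A\in\bigwedge^kV$ be the standard basis vector with index set $([k]\setminus\{i_b\}_b)\cup\{j_b\}_b$. For a race $\pi$, let $\xi_\pi:M\to\cO$ be the coefficient of $\bigotimes_av_{A_a(\pi)}$.

\begin{proposition}\label{lower}
The determinant $\Delta=\det\big[\xi_{\pi'}(b_\pi\bv)\big]_{\pi,\pi'\in\cR(\lambda)}$ lies in $\Z[z_1,\dots,z_m]$ and is non-zero modulo every prime.
\end{proposition}

\subsection{}\label{proof}
\emph{Proof of Theorem~\ref{main} from Propositions~\ref{upper} and~\ref{lower}.}
Let $L=\cO\cdot\U(\g[t])\bv$, a graded submodule of $M$. The image of $\bv$ in $L/\cO_+L$ satisfies the defining relations of $W(\lambda)$. The vectors $b_\pi\bv$ are independent over $\cO$ by Proposition~\ref{lower}. With the graded Nakayama lemma and Proposition~\ref{upper}, this gives
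\[
|\cR(\lambda)|\le\operatorname{rank}L\le\dim L/\cO_+L\le\dim W(\lambda)\le\dim S/J(\lambda)\le|\cR(\lambda)|.
\]
So equality holds throughout. This proves (2), and shows that the bound in Proposition~\ref{upper} is attained. It also shows that $L$ is free and that $L/\cO_+L=W(\lambda)$.

Hence $L$ has a homogeneous basis whose degrees are the numbers $d(\pi)$. The matrix expressing the $b_\pi\bv$ in this basis has a non-zero determinant that is homogeneous of degree zero. Therefore the $b_\pi\bv$ form a basis of $L$, and the $b_\pi w_\lambda$ form a basis of $W(\lambda)$. Those with $|\pi|\le s$ lie in $F_sW(\lambda)$, and by the equality of characters their number is $\dim F_sW(\lambda)$. This proves (1).

For (3), note that each $f_\alpha$ is an integer matrix with square zero. So $\U_\Z$ preserves the $\Z[z]$--span of the standard basis of $M$. Given $x\in\U_\Z$, write $x\bv=\sum c_\pi b_\pi\bv$ with $c_\pi\in\cO$. Cramer's rule gives $\Delta c_\pi\in\Z[z]$. Since $\Delta$ is primitive, Gauss's lemma gives $c_\pi\in\Z[z]$. Thus $xw_\lambda=\sum c_\pi(0)\,b_\pi w_\lambda$ with $c_\pi(0)\in\Z$. \qed

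\subsection{}\label{sub}
The proof also shows that the basis restricts well to subalgebras.

\begin{corollary}
Let $K\subset R^+$ be such that the $f_\alpha$, $\alpha\in K$, span a subalgebra $\n_K$. Suppose that for each $k$ the dimension of $\U(\n_K)(v_1\wedge\dots\wedge v_k)$ is the number of nests of type $k$ contained in $K$. Then the vectors $b_\pi w_\lambda$ with $\bs(\pi)$ supported on $K$ form a basis of $\U(\n_K[t])w_\lambda$.
\end{corollary}

\begin{proof}
These vectors are independent and lie in $\U(\n_K[t])w_\lambda$. Let $x_1,\dots,x_n\in\U(\n_K[t])$ be such that the $x_iw_\lambda$ are independent. Since $L$ is free, the $x_i\bv$ are independent over $\cO$. They lie in $\cO\otimes\bigotimes_a\U(\n_K)(v_1\wedge\dots\wedge v_{k_a})$. So $n$ is at most the number of races with content supported on $K$.
\end{proof}

The hypothesis holds for $K=\{(i,j):j\le r\}$, where both numbers are $\binom rk$. By the dimension formula of \cite{CL}, $\U(\n_K[t])w_\lambda$ is then the local Weyl module of $\mathfrak{sl}_r[t]$. So the races in which no runner goes beyond position $r$ give a basis compatible with the PBW filtration in type $A$.

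\section{Proof of Proposition~\ref{upper}}

\subsection{}
For $\bs=(s_\alpha)\in\N^{R^+}$, let $S_\bs\subset S$ be spanned by the monomials with $s_\alpha$ factors from $f_\alpha\otimes\C[t]$ for each $\alpha$. Take a set $Y_\alpha$ of $s_\alpha$ variables for each $\alpha$. We identify $S_\bs$ with $\bigotimes_\alpha\Lambda_{s_\alpha}$ as a vector space by
\[
\prod_\alpha(f_\alpha\otimes g_\alpha)^{(s_\alpha)}\longleftrightarrow\prod_\alpha\prod_{y\in Y_\alpha}g_\alpha(y),\qquad g_\alpha\in\C[t].
\]
The grade becomes the polynomial degree, and $f_\alpha(\ell,d)$ becomes $\mathsf h_d(Y_\alpha)$. Put
\[
|\bs|=\sum_\alpha s_\alpha,\qquad \nu(\bs)=\sum_{(i,j)\in R^+}s_{ij}\,(j-i)^2.
\]
Let $S_{>\bs}$ be the sum of the $S_{\bs'}$ with $|\bs'|=|\bs|$ and $\nu(\bs')>\nu(\bs)$.

A \emph{chain} is a non-empty subset $C\subset R^+$ that is totally ordered by the componentwise order on pairs. Let $i_C$ be its smallest first coordinate and $j_C$ its largest second coordinate. Put $Y_C=\bigcup_{\alpha\in C}Y_\alpha$ and $Q_C=\prod_{y\in Y_C}(u-y)$.

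\begin{lemma}\label{leading}
Let $C$ be a chain, and let $d\in\N$ satisfy $|Y_C|+d>m_{i_C,j_C}$. Then every multiple of $\mathsf h_d(Y_C)$ in the ring $\bigotimes_\alpha\Lambda_{s_\alpha}$ lies in $J(\lambda)+S_{>\bs}$.
\end{lemma}

\begin{proof}
Since $J(\lambda)$ is an ideal and $\nu$ is additive, we may assume that $\bs$ is supported on $C$ and that $\ell=|\bs|\ge1$. Put $k=i_C$. Put $l=j_C$ if $j_C\le r$, and $l=\bar k$ otherwise. Then $\gamma=(k,l)\in R^\circ$ and $\lambda(h_\gamma)=m_{i_C,j_C}$. The chain $C$ lies in
\[
K=\{(i,j)\in R^+:k\le i<j\le l\}.
\]
On the copy of $\Lambda_\ell$ attached to $\gamma$, the element $h_\gamma\otimes t^c$ acts as multiplication by $-2\mathsf p_c$. So $J(\lambda)$ contains the ideal $\mathsf h_d\Lambda_\ell$ of this copy.

Choose any $g_1,\dots,g_{2r}\in\C[t]$ with $g_{\bar k}=g_l=1$. There is an element of the group $\exp\n^+[t]$ that sends $f_\gamma$ to
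\[
\sum_{(i,j)\in K}f_{ij}\otimes g_{\bar i}\,g_j\pmod{\bo[t]}.
\]
If $l=\bar k$, put $x=\sum_{k<a<\bar k}g_av_a$ and take $\exp(-v_kx)$, which sends $v_{\bar k}$ to $v_{\bar k}+x$. If $l\le r$, take the element
\[
\Big(1-\sum_{k<i<l}g_{\bar i}E_{k,i}\Big)\Big(1+\sum_{k<j<l}g_jE_{j,l}\Big)
\]
of the Levi subgroup $GL_r(\C[t])$. These elements act $\C[t]$--linearly on $\g[t]/\bo[t]$, and they preserve $J(\lambda)$ because $\n^+[t]$ acts locally nilpotently on $S$.

Attach to the root $(i,j)$ the pair of indices $j\le\bar i$. For any content $\bs'$, let $Y$ be the set of all its variables. Let $Y^a$ be the union of the $Y_\alpha$ whose pair contains $a$, with $Y_\alpha$ counted twice if its pair is $(a,a)$. Applying the group element to $\mathsf h_d\phi$, where $\phi\in\Lambda_\ell$, gives
\[
\sum_{\bs'}\mathsf h_d(Y)\,\phi(Y)\prod_a\prod_{y\in Y^a}g_a(y)\in J(\lambda).
\]
Here $\bs'$ runs over the contents supported on $K$ with $|\bs'|=\ell$, and each term is read in its own space $S_{\bs'}$.

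By rescaling the $g_a$ with $a\ne\bar k,l$, we may restrict the sum to those $\bs'$ whose multiset of $2\ell$ indices is the same as that of $\bs$. The products $\prod_yg(y)$ span the symmetric polynomials in any given number of variables. Also, $\sum_a\mathsf p_c(Y^a)=2\mathsf p_c(Y)$, and if $l\le r$ then each of the partial sums over $a\le r$ and $a>r$ equals $\mathsf p_c(Y)$. These identities express the power sums of $Y^{\bar k}$ and $Y^l$ through the others. It follows that
\begin{equation}\label{family}
\sum_{\bs'}\mathsf h_d(Y)\,\Phi\in J(\lambda)
\end{equation}
for the restricted sum and every polynomial $\Phi$ in the $\mathsf p_c(Y^a)$, where $c\ge1$ and $a\in[2r]$.

Each $\bs'$ in \eqref{family} is a way of splitting the same multiset into pairs. Since $j-i=j+\bar i-(2r+1)$, the number $\nu(\bs')$ is a constant plus twice the sum of the products of the pairs. Suppose that two pairs $a\le b$ and $a'\le b'$ have $a<a'$ and $b<b'$. Replacing them by $\{a,b'\}$ and $\{a',b\}$ lowers that sum by $(a'-a)(b'-b)$. So the minimum is attained only at the unique splitting into pairwise nested intervals. Since $C$ is a chain, its intervals $[j,\bar i]$ are nested, and this splitting is $\bs$. All other terms of \eqref{family} therefore lie in $S_{>\bs}$.

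Finally, each interval of the chain has an endpoint that belongs to none of the smaller intervals. Working inwards from the largest interval, we see that each $\mathsf p_c(Y_\alpha)$, $\alpha\in C$, is a linear combination of the $\mathsf p_c(Y^a)$. So in the term $\bs'=\bs$ the factor $\Phi$ can be any element of $\bigotimes_\alpha\Lambda_{s_\alpha}$.
\end{proof}

We have $u^n/Q_C=\sum_{d\ge0}\mathsf h_d(Y_C)\,u^{n-|Y_C|-d}$. So the vanishing of the $\mathsf h_d(Y_C)$ in Lemma~\ref{leading} is exactly the relation $Q_C\mid u^{m_{i_C,j_C}}$. Put
\[
\overline H_\bs=\Big(\bigotimes_\alpha\Lambda_{s_\alpha}\Big)\Big/\big(Q_C\mid u^{m_{i_C,j_C}}\text{ for all chains }C\big).
\]
Filter each PBW degree of $S/J(\lambda)$ by $\nu$. By Lemma~\ref{leading}, the associated graded space is a quotient of $\bigoplus_\bs\overline H_\bs$. It remains to prove the following bound on Hilbert series:
\begin{equation}\label{goal}
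\operatorname{Hilb}\overline H_\bs\le\sum_{\pi:\ \bs(\pi)=\bs}q^{d(\pi)}.
\end{equation}

\subsection{}\label{onestep}
Over a ring, a common divisor of two polynomials need not divide their common factor. The next lemma gives the substitute that we need at each step of the race.

Let $\zeta_1,\dots,\zeta_N$ be distinct variables among $z_1,\dots,z_m$. Put $P=\prod_a(u-\zeta_a)$ and $B=B_\ell(P)$, with $D=\cO$. By \S\ref{sym} and the graded Nakayama lemma, the $\sigma_T$ for $\ell$--element subsets $T\subset[N]$ form an $\cO$--basis of $B$. Let $B_{\succeq T}$ and $B_{\succ T}$ be the $\cO$--spans of the $\sigma_{T'}$ with $T'\succeq T$ and $T'\succ T$ respectively. These are ideals, since by \eqref{vanish} $B_{\succeq T}$ consists of the elements vanishing at $\zeta_{T'}$ for all $T'\prec T$.

\begin{lemma}\label{bezout}
Let $E=\{N-n+1,\dots,N\}$, where $0\le n\le N$. Put
\[
P_E=\prod_{a\in E}(u-\zeta_a),\qquad G_T=\prod_{a\in E\setminus T}(u-\zeta_a).
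\]
Let $I\subset B[u]$ be the ideal generated by $P_E$ and $P/Q$. Then $\sigma_TG_T\in I+B_{\succ T}[u]$.
\end{lemma}

\begin{proof}
Give $u$ degree one, and let $I_T=\{\phi\in\cO[u]:\sigma_T\phi\in I+B_{\succ T}[u]\}$. Then $B[u]/I$ has a filtration with quotients $\cO[u]/I_T$, shifted in degree by $\|T\|$. Evaluation at $Y=\zeta_T$ kills $B_{\succ T}$ and maps $I$ into $(G_T)$. Since $G_T$ is monic and $\sigma_T(\zeta_T)$ is a non-zero element of $\cO$, we get $I_T\subset(G_T)$. To prove equality for all $T$, it suffices to show that $B[u]/I$ is free over $\cO$ of graded rank
\begin{equation}\label{rank}
\sum_Tq^{\|T\|}\,\big[\,|E\setminus T|\,\big]_q.
\end{equation}

Over $D=\cO[u]/(P_E)$ we can write $P(x)=(x-u)\widetilde P(x)$, with $\widetilde P$ monic of degree $N-1$. The relations $Q\mid P$ and $(P/Q)(u)=0$ together are equivalent to $Q\mid\widetilde P$. Hence $B[u]/I=B_\ell(\widetilde P)$, which is free over $\cO$ of graded rank $[n]_q\qbin{N-1}{\ell}$.

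On the other hand, \eqref{rank} is the sum of $q^{\|T\|+\#\{b\notin T:\ a<b\le N\}}$ over the pairs $(T,a)$ with $a\in E\setminus T$. Deleting $a$ from $[N]$ and renumbering turns $T$ into a subset $T'\subset[N-1]$, and $\|T\|=\|T'\|+\#\{b\in T:b>a\}$. The exponent is therefore $\|T'\|+N-a$. Summing over $T'$ and $a\in E$ gives $[n]_q\qbin{N-1}{\ell}$, as required.
\end{proof}

\subsection{}\label{partial}
Fix $\bs$, and list the steps in order as $\alpha_1,\dots,\alpha_{r^2}$. Let $X_g$ be the set of sequences $\bT=(T_1,\dots,T_g)$ of legal choices for the first $g$ steps with $|T_c|=s_{\alpha_c}$ for all $c$. For $\bT\in X_g$ and a chain $C$, let $P^\bT_C$ be the product of the $u-z_a$ over the runners $a$ whose position after $\bT$ lies in $\{i_C,\dots,j_C-1\}$. Define
\[
H(\bT)=\Big(\cO\otimes\bigotimes_{c>g}\Lambda_{s_{\alpha_c}}\Big)\Big/\big(Q_C\mid P_C^\bT\text{ for all chains }C\subset\{\alpha_c:c>g\}\big).
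\]
For the empty sequence, $H(\emptyset)/\cO_+H(\emptyset)=\overline H_\bs$. For a complete race, $H(\pi)=\cO$.

\begin{lemma}\label{filtration}
Let $\bT\in X_g$ with $g<r^2$. Then $H(\bT)$ has a finite filtration by graded $\cO$--submodules, indexed by the sets $T$ with $(\bT,T)\in X_{g+1}$. The subquotient indexed by $T$ is a quotient of $H(\bT,T)$, shifted in degree by $\|T\|$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_{g+1}=(i,j)$ and $\ell=s_\alpha$. Let $\zeta_1,\dots,\zeta_N$ be the variables $z_a$ of the eligible runners, from front to back, and use the notation of \S\ref{onestep} with $Y=Y_\alpha$. The relation for the chain $\{\alpha\}$ makes $H=H(\bT)$ a $B$--algebra. In particular $H=0$ if $\ell>N$.

Filter $H$ by the ideals $B_{\succeq T}H$. The subquotient $B_{\succeq T}H/B_{\succ T}H$ is generated by $\sigma_T$ over $\cO\otimes\bigotimes_{c>g+1}\Lambda_{s_{\alpha_c}}$. We must show that the relations of $H(\bT,T)$ annihilate this generator.

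Let $C$ be a chain of steps later than $\alpha$, so that all its first coordinates are at most $i$. If $j_C\le i$ or $j_C>j$, the jumps at step $\alpha$ do not change $P_C^\bT$, and the relation already holds in $H$.

Suppose that $i<j_C\le j$. Then $C\cup\{\alpha\}$ is a chain with largest element $\alpha$. The eligible runners with position less than $j_C$ form a final segment $E$ of $[N]$. Let $P_0$ be the product of the $u-z_a$ over the runners with position in $\{i_C,\dots,i-1\}$. Then
\[
P^\bT_C=P_0P_E,\qquad P^\bT_{C\cup\{\alpha\}}=P_0P,\qquad P_C^{(\bT,T)}=P_0G_T.
\]
In $H[u]$ we have $Q_C\mid P_0P_E$ and $QQ_C\mid P_0P$. Cancelling the monic polynomial $Q$ gives $Q_C\mid P_0\cdot(P/Q)$. Lemma~\ref{bezout} now yields
\[
\sigma_TP_0G_T\in Q_CH[u]+B_{\succ T}H[u].
\]
Taking the remainder modulo $Q_C$ is $H$--linear. So $\sigma_T$ times each coefficient of the remainder of $P_0G_T$ lies in $B_{\succ T}H$, as required.
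\end{proof}

By repeated use of Lemma~\ref{filtration}, the $\cO$--module $H(\emptyset)$ has a generating set with one element of degree $d(\pi)$ for each race $\pi$ of content $\bs$. This proves \eqref{goal}, and with it Proposition~\ref{upper}. \qed

\begin{remark}
By \S\ref{proof}, equality holds in \eqref{goal}. So there is a race of content $\bs$ without passes exactly when $\overline H_\bs\ne0$, that is, when $\sum_{\alpha\in C}s_\alpha\le m_{i_C,j_C}$ for all chains $C$. These are the Dyck path inequalities of \cite{FFL2}.
\end{remark}

\section{Proof of Proposition~\ref{lower}}

\subsection{}
We first reduce to races of a fixed content. We regard a multiset of roots as an element of $\N^{R^+}$, so that $\nu$ is defined on it.

\begin{lemma}\label{onerunner}
Let $A\in\cN_k$, and suppose that $v_A$ has non-zero coefficient in $f_{\beta_1}\cdots f_{\beta_s}(v_1\wedge\dots\wedge v_k)$. Then $s\ge|A|$. If $s=|A|$, then $\nu(\{\beta_1,\dots,\beta_s\})\le\nu(A)$, with equality only if $\{\beta_1,\dots,\beta_s\}=A$. If $\{\beta_1,\dots,\beta_s\}=A$, the coefficient is a sign that depends only on $A$ and $k$.
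\end{lemma}

\begin{proof}
Expand each $f_\beta$ into matrix units $E_{j,i}$. The units occurring in a given $f_\beta$ have the same value of $j-i$. The vector $v_A$ has $|A|$ indices greater than $k$, and each unit creates at most one such index. So $s\ge|A|$.

If $s=|A|$, every contributing product of units matches the first coordinates of $A$ bijectively with its second coordinates. By the rearrangement inequality, the matching $A$ itself is the only one that maximizes $\sum(j-i)^2$. For $(i,j)\in R^+$ the unit $E_{j,i}$ occurs only in $f_{ij}$, with coefficient one. Finally, the units $E_{j,i}$ with $(i,j)\in A$ commute, so their order does not matter.
\end{proof}

Let $\pi=(T_\alpha)$ and $\pi'$ have contents $\bs$ and $\bs'$. Expand $b_\pi\bv$ by distributing the root vectors among the tensor factors. By Lemma~\ref{onerunner}, $\xi_{\pi'}(b_\pi\bv)=0$ unless $\bs=\bs'$ or the pair $(|\bs|,-\nu(\bs))$ is lexicographically larger than $(|\bs'|,-\nu(\bs'))$. If $\bs=\bs'$, the factors with root $\alpha$ must go bijectively to the runners that jump at step $\alpha$ of $\pi'$. Writing $Z_\alpha(\pi')$ for the set of variables $z_a$ of these runners, we get
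\begin{equation}\label{block}
\xi_{\pi'}(b_\pi\bv)=\pm\prod_{\alpha\in R^+}\mathsf m_{T_\alpha}\big(Z_\alpha(\pi')\big),
\end{equation}
with a sign depending only on $\pi'$. So the matrix in Proposition~\ref{lower} is block triangular, with one diagonal block \eqref{block} for each content. In particular $\Delta\in\Z[z]$.

\subsection{}
Fix $\bs$, and let $X_g$ be as in \S\ref{partial}. Order the sequences $(T_1,\dots,T_g)$ of sets of positive integers with $|T_c|=s_{\alpha_c}$ componentwise, using the order $\le$ of \S\ref{sym}.

\begin{lemma}\label{monotone}
If $\bT\in X_g$ and $\bT'\le\bT$, then $\bT'\in X_g$.
\end{lemma}

\begin{proof}
Let $N(x)$ be the number of runners with position less than $x$ just before step $(i,j)$. The number $N(i)$ does not depend on the earlier choices, since the runners with $k_a<i$ have not yet moved. A choice $T$ is legal if and only if $T\subset[N(j)-N(i)]$. It leaves $N(x)$ unchanged unless $i<x\le j$, in which case it replaces $N(x)$ by
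\[
N(x)-\#\{\tau\in T:\tau>N(j)-N(x)\}.
\]
This expression is weakly increasing in $N(x)$ and in $N(j)$, and weakly decreasing in $T$. By induction on the steps, each choice in $\bT'$ is legal, and each $N(x)$ for $\bT'$ is at least its value for $\bT$.
\end{proof}

Now specialize $z_1,\dots,z_m$ to distinct elements of an arbitrary field. For $\bT\in X_g$ define a function on $X_g$ by
\[
\phi_\bT(\bT')=\prod_{c\le g}\mathsf m_{T_c}\big(Z_{\alpha_c}(\bT')\big).
\]
Here $Z_{\alpha_c}(\bT')$ depends only on the first $c$ choices of $\bT'$. Call $\cD\subset X_g$ a \emph{lower set} if it contains every sequence that is $\le$ one of its elements.

\begin{lemma}\label{interp}
If $\cD\subset X_g$ is a lower set, then the functions $\phi_\bT$, $\bT\in\cD$, are linearly independent on $\cD$.
\end{lemma}

\begin{proof}
We use induction on $g$, the case $g=0$ being clear. For each $T$, the set $\cD_T=\{\bT\in X_{g-1}:(\bT,T)\in\cD\}$ is a lower set. A linear relation on $\cD$ has the form
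\[
\sum_{T'}\psi_{T'}(\bT)\,\mathsf m_{T'}\big(Z_{\alpha_g}(\bT,T'')\big)=0\qquad\text{for all }(\bT,T'')\in\cD,
\]
where $\psi_{T'}$ is a linear combination of the functions indexed by $\cD_{T'}$.

Suppose that the relation is non-trivial. Let $T$ be largest for $\preceq$ such that the combination $\psi_T$ has a non-zero coefficient. By induction there is $\bT\in\cD_T$ with $\psi_T(\bT)\ne0$. Let $\zeta_1,\dots,\zeta_N$ be the values $z_a$ of the runners eligible for step $\alpha_g$ after $\bT$, from front to back, and put $\zeta_a=0$ for $a>N$. By \eqref{tri},
\[
F:=\sum_{T'\preceq T}\psi_{T'}(\bT)\,\mathsf m_{T'}=\sum_{T'\preceq T}c_{T'}\sigma_{T'},\qquad c_T=\psi_T(\bT)\ne0.
\]
For every $T''\le T$ we have $(\bT,T'')\in\cD$, so $F(\zeta_{T''})=0$. Take $T''\le T$ minimal with $c_{T''}\ne0$. Then \eqref{vanish} gives $F(\zeta_{T''})=c_{T''}\sigma_{T''}(\zeta_{T''})\ne0$, a contradiction.
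\end{proof}

By Lemma~\ref{monotone} we may take $\cD=X_{r^2}$, the set of all races of content $\bs$. So every diagonal block \eqref{block} is invertible whenever the $z_a$ are distinct elements of a field. Taking an infinite field of each prime characteristic proves Proposition~\ref{lower}. \qed

\end{document}
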